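\documentclass[a4paper,reqno]{amsart}
\usepackage{amsmath,amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\la}{\lambda}
\newcommand{\ep}{\varepsilon}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\DeclareMathOperator{\Pic}{Pic}
\begin{document}
\title[Quad-equations on $\omega$-lattices]{Classification of the quad-equations on the $\omega$-lattices of all discrete Painlev\'e systems}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
For every surface type in Sakai's list, with generic parameters, we determine all multi-affine relations among four ratios $\tau_{\la+\mu}/\tau_\la$ of $\tau$ functions with a common shift $\mu$ of infinite order. With one exception, they come from regular tetrahedra in the $E_8$ lattice. Exactly seven ABS types occur.
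\end{abstract}
\maketitle

\section{Introduction}
\subsection{Main result}
Joshi, Nakazono and Shi \cite{JNS1} introduced $\omega$-lattices in order to relate Sakai's discrete Painlev\'e equations \cite{Sakai} to the quad-equations of Adler, Bobenko and Suris (ABS) and of Boll \cite{ABS1,ABS2,Boll}. They treated the surfaces $A_5^{(1)}$ and $A_6^{(1)}$ and proposed the study of the other types. We treat all types at once, and we decide for any four lattice points, however far apart, whether they carry a quad-equation.

Fix a surface type and take generic parameters. The $\tau$ functions $\tau_\la$ are indexed by the group $P=E_8/R$, where $R$ is the finite root lattice of the surface type. For $\mu\in P$ of infinite order, the \emph{$\omega$-lattice with shift $\mu$} is the family
\begin{equation}\label{eq:omega}
 \omega_\la=\frac{\tau_{\la+\mu}}{\tau_\la},\qquad \la\in P.
\end{equation}
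A \emph{quad-equation} on distinct points $\la_1,\dots,\la_4$ is a nonzero polynomial relation among $\omega_{\la_1},\dots,\omega_{\la_4}$, of degree at most one in each, whose coefficients depend only on the parameters. Precise definitions are in Section \ref{sec:lattices}.

A \emph{tetrahedron} is a set of four points of $E_8$ whose differences are roots. If $c$ is its centroid, a \emph{normal} is a unit vector $\ep$ perpendicular to the tetrahedron such that $2c+\ep\in E_8$. Every tetrahedron has ten normals.

\begin{theorem}\label{thm:main}
Four distinct points $\la_1,\dots,\la_4\in P$ carry a quad-equation if and only if one of the following holds.
\begin{itemize}
\item[(A)] They are the images of the vertices of a tetrahedron, and $\mu$ is the image of $\ep+\ep'$ for two normals $\ep,\ep'$, which may be equal.
\item[(B)] The surface type is $A_7^{(1)\prime}$, so that $P=\Z\kappa\oplus(\Z/2\Z)\theta$, and for a suitable choice of the generator $\kappa$ we have $\mu=2\kappa$ and the points are $\la$, $\la+\kappa$, $\la+\kappa+\theta$, $\la+2\kappa$.
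\end{itemize}
The equation is unique up to a constant factor. After rescaling and permuting the variables, it is one of the seven ABS equations \eqref{eq:list}.
\end{theorem}

Table \ref{tab:types} gives the type in case (A), and case (B) has type $D4_{(1,1,0)}$. In particular, each surface type has only finitely many quad-equations up to translation, even when $\mu$ varies, and $Q2$ and $Q4$ never occur.

\begin{corollary}\label{cor:count}
Up to translation, the quad-equations are counted as follows.
\begin{enumerate}
\item The $A_5^{(1)}$-surface lattice of \cite{JNS1} has exactly $66$, and all seven types occur.
\item The $A_6^{(1)}$-surface lattice of \cite{JNS1} has exactly $13$.
\item The elliptic, $q$- and additive Painlev\'e systems with symmetry $E_8^{(1)}$ have $2520$ if $|\mu|^2=2$, have $70$ if $|\mu|^2=4$, and have none otherwise. All are of type $Q3_0$.
\end{enumerate}
\end{corollary}

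\subsection{Background}
The main theorem of \cite{JNS1} states that all quad-equations on two particular $\omega$-lattices are of ABS type. Seven equations in the $\omega$-variables are computed there for $A_5^{(1)}$ and three for $A_6^{(1)}$. Completeness is inferred from a description of the lattice as a reduced cube \cite{JNS0}. That description does not control the further four-point relations obtained by elimination. Corollary \ref{cor:count} shows that there are more of them, while Theorem \ref{thm:main} confirms that all are of ABS type.

Later work constructed ABS equations from the $\tau$ functions of the $A_4^{(1)}$-surface \cite{JNS2} and of the sixth Painlev\'e equation \cite{JKMNS}. In the opposite direction, many Painlev\'e equations have been obtained as reductions of ABS equations; see for example \cite{AHJN,Nak,OKQ}. The $E_8^{(1)}$ systems have also been related to Yang--Baxter maps \cite{AY}. These works exhibit equations. We know of no earlier determination of all quad-equations on an $\omega$-lattice.

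Several of our tools are known. The $\tau$ functions attached to exceptional curves, and their bilinear equations, go back to \cite{ORG,KMNOY,Tsuda}; see also \cite{KNY}, and \cite{KW} for a recent approach. We use Noumi's frames in $E_8$ \cite{Noumi}. Deriving a quad-equation for ratios of $\tau$ functions from bilinear equations is a standard device, used for instance in \cite{HKM}.

The main point of this paper is the converse. We specialize to a rational elliptic surface, where a quad-equation forces multiplicative identities among the polynomials that record intersections of sections. We solve these identities by means of primitive divisors, a notion taken from the theory of elliptic divisibility sequences \cite{IMSSS}.

\subsection{ABS equations}
The following polynomials occur. The subscripts are the values of the discrete parameters of the ABS and Boll lists, in the conventions of \cite{ABS2,JNS1}.
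\begin{equation}\label{eq:list}
\begin{aligned}
 Q3_0:&\ \sin\alpha\,(x_1x_2+x_3x_4)-\sin\beta\,(x_1x_4+x_2x_3)\\
 &\qquad-\sin(\alpha-\beta)(x_1x_3+x_2x_4),\\
 Q1_0:&\ \alpha(x_1x_2+x_3x_4)-\beta(x_1x_4+x_2x_3)-(\alpha-\beta)(x_1x_3+x_2x_4),\\
 H3_{(0,1)}:&\ \alpha(x_1x_2+x_3x_4)-\beta(x_1x_4+x_2x_3)+\tfrac{\alpha^2-\beta^2}{\alpha\beta}\,x_2x_4,\\
 H3_{(0,0)}:&\ \alpha(x_1x_2+x_3x_4)-\beta(x_1x_4+x_2x_3),\\
 H1_0:&\ (x_1-x_3)(x_2-x_4)-x_2x_4,\\
 D4_{(1,1,0)}:&\ x_1x_3+x_2x_4+x_1x_4+x_3x_4,\\
 D4_{(1,0,0)}:&\ x_1x_3+x_2x_4+x_1x_4.
\end{aligned}
\end{equation}
Here $H1_0$ takes its usual form, the lattice potential KdV equation, in the variables $x_1$, $1/x_2$, $x_3$, $1/x_4$.

\subsection{Plan of the paper}
Section \ref{sec:lattices} constructs the $\tau$- and $\omega$-lattices. Section \ref{sec:exist} derives the equations in cases (A) and (B) and finds their types. Section \ref{sec:complete} proves that there are no others. Section \ref{sec:cases} proves Corollary \ref{cor:count}, and Section \ref{sec:remarks} contains concluding remarks. A genericity lemma is proved in Appendix \ref{app}. Throughout, $\{i,j,k,l\}=\{1,2,3,4\}$ when these letters index the four points.

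\section{Construction of lattices from Sakai's surfaces}\label{sec:lattices}
\subsection{The surfaces}
A surface $X$ in Sakai's list is a nine-point blow-up of $\PP^2_\C$ with an anticanonical divisor $D=\sum m_aD_a$ such that $D\cdot D_a=0$ for all $a$. Write $\delta$ for the class of $D$ and put $U=X\setminus D$. Let $D^\perp\subset\Pic X$ be the orthogonal complement of the $D_a$. Restriction of line bundles defines the period map $\chi:D^\perp\to\Pic^0D$, whose target is an elliptic curve, $\C^*$ or $\C$. We use the following facts from Sakai's construction \cite{Sakai}; see also \cite{KNY}.
\begin{itemize}
\item[(S1)] The pairs $(X,D)$ of one type form a smooth projective family over an irreducible variety $T$. The lattice $\Pic X$ and the classes of the $D_a$ are constant in this family, and these classes are linearly independent.
\item[(S2)] The values of $\chi$ on a basis of $D^\perp$ are independent parameters. The autonomous locus $T_0=\{\chi(\delta)=0\}$ is irreducible, and the remaining values stay independent on it. Its members are rational elliptic surfaces with $D$ as a fibre. Every such surface with no further reducible fibre occurs.
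\end{itemize}
The word \emph{generic} means outside a countable union of proper closed subvarieties. From now on $X$ is generic in $T$ and $X_0$ is generic in $T_0$. Thus $\ker\chi=0$ on $X$ and $\ker\chi=\Z\delta$ on $X_0$.

A curve disjoint from $D$ has its class in $\ker\chi$. Hence all fibres of $X_0$ other than $D$ are irreducible. On $X$, every irreducible curve other than the $D_a$ meets $\delta$ positively. It follows that the negative curves on $X$ are $(-1)$-curves or components of $D$, and that regular functions on $U\subset X$ are constant.

Fix a $(-1)$-curve $C_0$. The orthogonal complement of $C_0$ and $\delta$, with the negative $\ip{\ }{\ }$ of the intersection form, is the lattice $E_8$. The classes of square $-1$ and $\delta$-degree $1$ are
\begin{equation}\label{eq:e}
 e(v)=C_0+v+\tfrac12|v|^2\delta\quad(v\in E_8),\qquad e(v)\cdot e(w)=\tfrac12|v-w|^2-1.
\end{equation}
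The $D_a$ that miss $C_0$ span a root lattice $R\subset E_8$, which is irreducible or zero. Put $P=E_8/R$, so that $\Pic U=\Z\oplus P$. We assume that $r=\operatorname{rank}P\ge1$, since otherwise there is no $\mu$. Then $P$ is torsion-free, except for type $A_7^{(1)\prime}$, where $P\cong\Z\oplus\Z/2\Z$ \cite{OS}.

Write $\bar v$ for the image of $v$ in $P$, and $|\bar v|$ for the length of the component of $v$ perpendicular to $R$. Define
\[
 h(\la)=\min_{\bar v=\la}\tfrac12|v|^2,\qquad S=\{\la\in P: h(\la)\le1\}.
\]
So $S$ consists of $0$ and the images of the roots. We also use the description of the Voronoi cell of a root lattice \cite[Chapter 21]{CS}:
\begin{itemize}
\item[(V)] a real vector $v$ is shortest in $v+R$ if and only if $\ip v\gamma\le1$ for all roots $\gamma$ of $R$.
\end{itemize}

\subsection{The $\tau$-lattice}
\begin{lemma}\label{lem:curves}
On $X$ and on $X_0$ there is, for each $\la\in P$, exactly one $(-1)$-curve $C_\la$ whose class is $e(v)$ with $\bar v=\la$. Its class is the same on both surfaces. Distinct curves $C_\la$ do not meet on $D$, and
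\begin{equation}\label{eq:height}
 C_\la\cdot C_\nu=h(\la-\nu)-1,\qquad |\la|^2\le 2h(\la)\le|\la|^2+2.
\end{equation}
The last inequality is strict unless $R$ has type $A_7$.
\end{lemma}
\begin{proof}
On $X_0$ the $(-1)$-curves are the sections, and $P$ is the Mordell--Weil group \cite{Shioda}. These curves deform to $X$.

A $(-1)$-curve of class $e(v)$ meets just one component of $D$, of multiplicity one. Such components correspond bijectively to the elements of $R^*/R$. So $\bar v$ determines the component, hence the products of $v$ with $R$, hence $v$. This gives uniqueness. For a positive root $\gamma$ of $R$, both $\gamma$ and $\delta-\gamma$ are nonnegative combinations of the $D_a$. Thus $e(v)\cdot\gamma\in\{0,1\}$, and $v$ is a shortest lift by (V).

The intersection formula follows from \eqref{eq:e} after translating by a section on $X_0$. The difference $2h(\la)-|\la|^2$ is the local term in Shioda's height formula. When nonzero, it is $a(n+1-a)/(n+1)$ for $A_n$, it is $1$ or $n/4$ for $D_n$, and it is $4/3$ for $E_6$ and $3/2$ for $E_7$. As $n\le7$, the inequalities follow. Finally, if $C_\la$ and $C_\nu$ meet on $D$, then $C_\la-C_\nu\in\ker\chi$, so $\la=\nu$.
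\end{proof}

In particular,
\begin{equation}\label{eq:S}
 |\la|^2\le2\ \text{ for }\la\in S,\qquad |\la|^2\ge2\ \text{ for }\la\notin S.
\end{equation}
The \emph{$\tau$ function} $\tau_\la$ is the equation of $C_\la\cap U$ in the Cox ring of $U$. It is unique up to a constant, because invertible functions on $U$ are constant by (S1). This is the usual geometric definition \cite{KMNOY,Tsuda,JNS1}. The choice of the constants only rescales the $\omega_\la$, so it does not affect Theorem \ref{thm:main}.

We need the bilinear equations in the following form, valid for all types.

\begin{lemma}\label{lem:hirota}
Let $m\in\frac12E_8$. On $X$, the products $\tau_{\bar v}\tau_{\overline{2m-v}}$, where $v\in E_8$ and $|v-m|=1$, are equations of fibres of a single conic bundle $X\to\PP^1$. In particular, they lie in a two-dimensional space.
\end{lemma}
\begin{proof}
The class $H=e(v)+e(2m-v)=2C_0+2m+(|m|^2+1)\delta$ does not depend on $v$. It satisfies $H^2=0$ and $H\cdot\delta=2$. Since $m\notin E_8$, the integer $H\cdot e(w)=|w-m|^2-1$ is nonnegative for all $w\in E_8$.

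If $D$ is reducible, the reflections in the $D_a$ generate an affine Weyl group. This group permutes the classes $e(w)$ and preserves their images in $\Pic U$. As $H\cdot\delta>0$, we may apply an element of the group and assume that $H\cdot D_a\ge0$ for all $a$.

Now $H$ is effective by Riemann--Roch and is nonnegative on all negative curves, so it is nef. A nef class with $H^2=0$ and $-K_X\cdot H=2$ is the fibre class of a conic bundle. The two summands of $H$ are effective, and together they form a reducible fibre. Each has $\delta$-degree one, so each consists of one $(-1)$-curve and components of $D$. These curves are $C_{\bar v}$ and $C_{\overline{2m-v}}$.
\end{proof}

\subsection{The $\omega$-lattice}
All the ratios \eqref{eq:omega} are rational sections of $\mathcal O_U(C_\mu-C_0)$. We view them as functions on the total space of the dual bundle, linear on its fibres. This space has dimension three, which corresponds to the three initial values in \cite{JNS1}. Fix distinct points $\la_1,\dots,\la_4$ and write $\tau_i=\tau_{\la_i}$ and $\omega_i=\omega_{\la_i}$.

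\begin{lemma}\label{lem:shape}
On $X$ and on $X_0$, the $\omega_i$ are linearly independent. Every quad-equation, and every homogeneous quadratic relation, has the form
\begin{equation}\label{eq:Q}
 Q=\sum_{i<j}c_{ij}\omega_i\omega_j=0,
\end{equation}
where $Q$ has rank $3$ or $4$ and is unique up to a factor. If such a relation holds on $X$, then one holds on $X_0$.
\end{lemma}
\begin{proof}
The homogeneous parts of a relation are relations. Only $\omega_i$ has a pole along $C_{\la_i}$. So there is no linear relation, and no square occurs in a quadratic one. Only $1/\omega_i$ has a pole along $C_{\la_i+\mu}$, so there is no multi-affine relation of degree three. Degrees zero and four are impossible. A quadric of rank at most two would give a linear relation.

The six sections $\omega_i\omega_j\tau_1\tau_2\tau_3\tau_4$ have the divisors $C_{\la_i+\mu}+C_{\la_j+\mu}+C_{\la_k}+C_{\la_l}$. After adding fixed effective combinations of the $D_a$, these divisors have the same class. They are then cut out by six sections of one line bundle on the family near $X_0$. By semicontinuity, the space of relations on $X$ has dimension at most that on $X_0$.

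On a general fibre of $X_0$, the sections $\omega_i\tau_1\tau_2\tau_3\tau_4$ form a basis for a line bundle of degree four. So $(\omega_1:\dots:\omega_4)$ embeds this fibre as a quartic in $\PP^3$. If there were two independent relations, the quartic would not depend on the fibre. The rational surface $X_0$ would then dominate a curve of genus one, which is impossible.
\end{proof}

\section{Quad-equations of ABS type from the $\omega$-lattice}\label{sec:exist}
\subsection{Tetrahedra}
For a tetrahedron $v_1,\dots,v_4$ with centroid $c$, put $\ep_a=v_a+v_4-2c$ for $a=1,2,3$. These vectors are orthonormal. The edge vectors are the roots $\pm\ep_a\pm\ep_b$, and the six sums $v_i+v_j$ are the points $2c\pm\ep_a$.

By \cite[Section 1]{Noumi}, the set $\{\pm\ep_1,\pm\ep_2,\pm\ep_3\}$ extends uniquely to a \emph{frame}. This is a set $\{\pm\ep_1,\dots,\pm\ep_8\}$ with the $\ep_a$ orthonormal and all $\ep_a\pm\ep_b$ in $E_8$. In these coordinates $E_8$ is the union of $D_8$ and one coset of half-integer vectors. Hence the vectors of $2c+E_8=\ep_1+E_8$ are either frame vectors or have square length at least $2$. In particular, the normals are $\pm\ep_4,\dots,\pm\ep_8$.

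In case (A), let $\sigma$ and $\sigma'$ be the images of $2c+\ep$ and $2c+\ep'$. Then
\begin{gather}
 \sigma+\sigma'=\la_1+\la_2+\la_3+\la_4+\mu,\label{eq:sum}\\
 \la_i-\la_j,\quad \la_i+\la_j-\sigma,\quad \la_i+\la_j-\sigma'\ \in S\qquad(i\ne j).\label{eq:crit}
\end{gather}

\begin{lemma}\label{lem:lift}
Conversely, if $\sigma,\sigma'\in P$ satisfy \eqref{eq:sum} and \eqref{eq:crit}, then {\rm(A)} holds and $\sigma,\sigma'$ arise in this way.
\end{lemma}
\begin{proof}
By \eqref{eq:height} the curves $C_{\la_i}$ are disjoint, so their classes $e(v_i)$ define a tetrahedron. Since the $\la_i$ are distinct,
\begin{equation}\label{eq:edge}
 \ep_a\pm\ep_b\notin R\qquad(1\le a<b\le3).
\end{equation}
It suffices to find a normal $\ep$ such that $2c+\ep$ lifts $\sigma$. The same argument then applies to $\sigma'$, and \eqref{eq:sum} gives $\mu=\overline{\ep+\ep'}$.

Choose a lift $2c+\ep$ of $\sigma$ with $|\ep|$ minimal. Change the signs of $\ep_1,\ep_2,\ep_3$ so that $\ip{\ep}{\ep_a}\ge0$. By \eqref{eq:crit}, the vector $\ep+\ep_a\in E_8$ has its image in $S$ for $a\le3$.

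Suppose that $|\ep+\ep_a|^2>2$. Then (V) gives a root $\gamma_a\in R$ with $\ip{\ep+\ep_a}{\gamma_a}\ge2$. Both $\ip{\ep}{\gamma_a}$ and $\ip{\ep_a}{\gamma_a}$ are at most $1$, so both equal $1$. Thus $\gamma_a=\ep_a+\eta_a$ for a frame vector $\eta_a$, which is a normal by \eqref{eq:edge}.

If $\ep$ is a normal, we are done. If $\ep=\ep_a$ with $a\le3$, we replace it by $\ep-\gamma_a=-\eta_a$. It remains to exclude $|\ep|^2\ge2$. In that case $\gamma_1$ and $\gamma_2$ exist. They are orthogonal, since $\eta_1\ne\pm\eta_2$ by \eqref{eq:edge}.

As $R$ is irreducible, it has a root $\beta$ with $\ip\beta{\gamma_1}=\ip\beta{\gamma_2}=1$. Indeed, take a shortest chain of roots from $\gamma_1$ to $\gamma_2$ in which consecutive roots are not orthogonal. Up to signs it is a basis of type $A$. The sum of its inner members is a root orthogonal to neither end, and reflections in $\gamma_1,\gamma_2$ correct the signs.

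Now $\beta$ and $\gamma_1+\gamma_2-\beta$ are roots of $R$ whose products with $\ep$ add up to $2$. By (V), $\ip\ep\beta=1$. Since $\ep-\ep_1\in E_8$, the root $\beta$ has integer coordinates. So $\beta\in\{\ep_1,\eta_1\}+\{\ep_2,\eta_2\}$. But $\eta_a\equiv-\ep_a$ modulo $R$, and this contradicts \eqref{eq:edge}.
\end{proof}

\subsection{The equations in case (A)}
Let $Z$ be the set of pairs $\{i,j\}$ with $\la_i+\la_j\in\{\sigma,\sigma'\}$. Two different pairs with the same sum are disjoint. If $Z$ had four elements, \eqref{eq:sum} would give $2\mu=0$. So $|Z|\le3$, and if $|Z|=3$, the pairs form a path.

\begin{proposition}\label{prop:exist}
In case {\rm(A)}, a quad-equation \eqref{eq:Q} holds on $X$, and $c_{ij}=0$ exactly when $\{i,j\}\in Z$.
\end{proposition}
\begin{proof}
Put $u_i=\tau_{\la_i}\tau_{\sigma-\la_i}$, so that $\omega_iu_i=\tau_{\la_i+\mu}\tau_{\sigma-\la_i}$. We have $|v_i-c|^2=3/4$. Hence the $v_i$ are at distance $1$ from $c+\ep/2$, and the $v_i+\ep+\ep'$ are at distance $1$ from $c+\ep+\ep'/2$. Lemma \ref{lem:hirota} gives conic bundles $f=(f_0:f_1)$ and $g=(g_0:g_1)$ and constants with
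\[
 u_i=p_if_0+q_if_1,\qquad \omega_iu_i=p'_ig_0+q'_ig_1.
\]
Eliminating $f_0,f_1,g_0,g_1$, we obtain
\begin{equation}\label{eq:det}
 \det\bigl(p_i\omega_i,\ q_i\omega_i,\ p'_i,\ q'_i\bigr)_{i=1}^4=0,\qquad
 c_{ij}=\pm(p_iq_j-p_jq_i)(p'_kq'_l-p'_lq'_k).
\end{equation}
The first factor vanishes exactly when $u_i$ and $u_j$ have the same divisor, that is, when $\la_i+\la_j=\sigma$. The second vanishes exactly when $\la_k+\la_l+\mu=\sigma$, that is, when $\la_i+\la_j=\sigma'$.
\end{proof}

For a fixed general value of $f$, the formula
\begin{equation}\label{eq:line}
 \omega_i=\frac{p'_ig_0+q'_ig_1}{p_if_0+q_if_1}
\end{equation}
parametrizes a line on the quadric \eqref{eq:det} in $\PP^3$. This line contains the image of the corresponding fibre of $f$.

\begin{lemma}\label{lem:rank}
The quadric has rank $3$ if and only if $\sigma=\sigma'$ and $\mu\in S$.
\end{lemma}
\begin{proof}
Exchanging $\ep$ and $\ep'$ gives a second conic bundle $f'$ whose general fibres map into lines on the same quadric. If the quadric is a cone, projection from its vertex is a nonconstant map on $X$ that is constant on the fibres of both $f$ and $f'$. The two fibrations then coincide, so $\sigma=\sigma'$. From now on assume $\sigma=\sigma'$.

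\emph{Suppose that $Z\neq\emptyset$}, say $\sigma=\la_1+\la_2$. Then $\mu=\sigma-\la_3-\la_4\in S$. Also $u_1=u_2=\tau_1\tau_2$, $u_3=\omega_4\tau_3\tau_4$ and $u_4=\omega_3\tau_3\tau_4$. Express $u_1$ through $u_3,u_4$, and $\omega_3u_3$ through $\omega_1u_1,\omega_2u_2$. This gives
\[
 (a\omega_3+b\omega_4)(a'\omega_1+b'\omega_2)=\omega_3\omega_4,
\]
which has rank $3$.

\emph{Suppose that $Z=\emptyset$ and $\mu\in S$.} The lift $2\ep$ of $\mu$ is not shortest. By (V), $R$ contains a root $\ep-\eta$ with $\eta$ a frame vector, and $\eta$ is a normal because $Z=\emptyset$. Apply Lemma \ref{lem:hirota} with $2m=v_i+v_j+\ep+\eta$ to the points $v_i$, $v_j$ and $2c+\ep-v_k$. It shows that $\tau_{\sigma-\la_k}\tau_{\sigma-\la_l}$ is a combination of $\omega_i\tau_i\tau_j$ and $\omega_j\tau_i\tau_j$. So $\ell_{kl}=u_ku_l/(\tau_1\tau_2\tau_3\tau_4)$ is a linear form in $\omega_i,\omega_j$. No two of $u_1,u_2,u_3$ are proportional, so $\ell_{12},\ell_{13},\ell_{23}$ are independent. The linear relation among $u_1,u_2,u_3$, multiplied by $u_1u_2u_3$, is a quadric of rank $3$ in these forms.

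\emph{Suppose that $Z=\emptyset$ and $\mu\notin S$.} Both $f$ and $g$ are constant on $G_k=C_{\sigma-\la_k}$. Hence the ratios $\omega_i:\omega_j:\omega_l$ are nonzero constants on $G_k$. By \eqref{eq:det}, the line $L_k\subset\PP^3$ with these ratios and arbitrary $\omega_k$ lies on the quadric. If the quadric is a cone, then $L_3$ meets $L_4$, so $\omega_1/\omega_2$ has the same value $b$ on $G_3$ and $G_4$. The nonzero section
\[
 \tau_{\la_1+\mu}\tau_{\la_2}-b\,\tau_{\la_1}\tau_{\la_2+\mu}
\]
then vanishes on $G_3+G_4$, which has the same class in $\Pic U$. So it has no other zeros on $U$. But it vanishes on $C_{\la_1}\cap C_{\la_1+\mu}$, a nonempty subset of $U$ by Lemma \ref{lem:curves}. This is a contradiction, since $C_{\la_1}$, $G_3$ and $G_4$ lie in different fibres of $f$.
\end{proof}

\begin{table}[ht]
\centering
\begin{tabular}{lll}
\hline
$Z$ & further condition & type\\
\hline
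empty & $\sigma\ne\sigma'$ or $\mu\notin S$ & $Q3_0$\\
empty & $\sigma=\sigma'$ and $\mu\in S$ & $Q1_0$\\
one pair & $\sigma\ne\sigma'$ & $H3_{(0,1)}$\\
one pair & $\sigma=\sigma'$ & $H1_0$\\
two disjoint pairs & & $H3_{(0,0)}$\\
two intersecting pairs & & $D4_{(1,1,0)}$\\
three pairs & & $D4_{(1,0,0)}$\\
\hline
\end{tabular}
\caption{The type of the equation in case (A).}\label{tab:types}
\end{table}

\begin{proposition}\label{prop:types}
In case {\rm(A)}, the type of the equation is given by Table \ref{tab:types}.
\end{proposition}
\begin{proof}
If $Z$ is empty, rescale $Q$ to
\[
 a(x_1x_2+x_3x_4)+b(x_1x_4+x_2x_3)+d(x_1x_3+x_2x_4).
\]
Its determinant is a constant multiple of $\prod(a\pm b\pm d)$. If this is nonzero, the law of sines for a complex triangle with sides $a,b,d$ gives $Q3_0$. Otherwise sign changes of the variables give $a+b+d=0$, which is $Q1_0$.

If $Z$ consists of $\{1,3\}$, or of $\{1,3\}$ and $\{2,4\}$, rescale $Q$ to
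\[
 \alpha(x_1x_2+x_3x_4)-\beta(x_1x_4+x_2x_3)+d\,x_2x_4.
\]
The rank is $4$ exactly when $\alpha^2\ne\beta^2$. Scaling $x_2,x_4$ by one factor and $x_1,x_3$ by its inverse makes a nonzero $d$ arbitrary. With Lemma \ref{lem:rank}, this gives the three $H$ types.

In the last two rows, the exponent vectors of the monomials are linearly independent, so all coefficients can be scaled to $1$.
\end{proof}

\subsection{The equation in case (B)}
For type $A_7^{(1)\prime}$, in the standard coordinates of $E_8$, the lattice $R$ is spanned by the roots $\ep_a-\ep_b$. We may take for $\kappa$ and $\theta$ the images of $\ep_1+\ep_2$ and $\frac12(1,1,1,1,-1,-1,-1,-1)$. Listing the roots gives
\begin{equation}\label{eq:A7}
 |\kappa|^2=\tfrac12,\qquad S=\{0,\ \theta,\ \pm\kappa,\ \pm\kappa+\theta,\ \pm2\kappa+\theta\}.
\end{equation}
Since $2\kappa\notin S$, case (B) is not an instance of case (A).

\begin{proposition}\label{prop:B}
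In case {\rm(B)}, a quad-equation of type $D4_{(1,1,0)}$ holds on $X$.
\end{proposition}
\begin{proof}
Put $s_n=\tau_{\la+(n+2)\kappa}$ and $s'_n=\tau_{\la+(n+2)\kappa+\theta}$. Let $2m=\ep_1+\ep_2-\ep_3-\ep_4\in R$. The points
\[
 0,\qquad \ep_1+\ep_2,\qquad m+\tfrac12\bigl(\ep_5+\ep_6\pm(\ep_7+\ep_8)\bigr)
\]
are at distance $1$ from $m$ and have the images $0,\kappa,\kappa+\theta,\theta$. Applying Lemma \ref{lem:hirota} to translates of $m$ gives the known bilinear equations (compare \cite{BS})
\[
 s_{n+1}s_{n-1}=a_ns_n^2+b_ns_n'^2,\qquad s'_{n+1}s'_{n-1}=a'_ns_n^2+b'_ns_n'^2.
\]
Their form is the same for every choice of $\kappa$. The four products have different divisors, so all coefficients are nonzero and $a_nb'_n\ne a'_nb_n$. With $y=s_1s'_{-1}$ and $y'=s'_1s_{-1}$, we get
\begin{align*}
 s_0s_2s_{-1}s'_{-1}&=s_0^2\,(a_1a_0y+b_1a'_0y')+s_0'^2\,(a_1b_0y+b_1b'_0y'),\\
 s_0s_{-2}s_1s'_1&=s_0^2\,(b_{-1}a'_0y+a_{-1}a_0y')+s_0'^2\,(b_{-1}b'_0y+a_{-1}b_0y').
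\end{align*}
The two linear forms multiplying $s_0'^2$ vanish on the curve $s_0=0$, while $y$ does not. So they are proportional. Eliminating them and dividing by $s_0$ gives
\[
 c_1s_2s_{-1}s'_{-1}+c_2s_{-2}s_1s'_1=s_0(c_3y+c_4y').
\]
Here $c_1c_2\ne0$, and $c_3c_4\ne0$ because $a_0b_0'\ne a_0'b_0$. Division by $s_{-2}s_{-1}s'_{-1}$ yields
\[
 c_1\omega_\la\omega_{\la+2\kappa}+c_2\omega_{\la+\kappa}\omega_{\la+\kappa+\theta}
 =\omega_\la(c_3\omega_{\la+\kappa}+c_4\omega_{\la+\kappa+\theta}),
\]
which rescales to $D4_{(1,1,0)}$.
\end{proof}

\section{Completeness of the list}\label{sec:complete}
By Lemma \ref{lem:shape}, it suffices to show that a quad-equation on $X_0$ implies (A) or (B). We work on $X_0$ throughout this section. Let $t:U\to\C$ be the elliptic fibration, with fibres $E_t$.

\subsection{Primitive divisors}
For $\la\ne0$, let $W_\la(t)$ be the monic polynomial whose zeros, with multiplicity, record the intersection of $C_\la$ with $C_0$. Put $W_0=0$. By Lemma \ref{lem:curves}, $\deg W_\la=h(\la)-1$ for $\la\ne0$. So $W_\la$ is constant exactly when $\la\in S$. We have $W_{-\la}=W_\la$, and $W_{\la-\nu}$ records the intersection of $C_\la$ with $C_\nu$.

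The set $K_t=\{\la:W_\la(t)=0\}$ is the kernel of the specialization map $P\to\Pic^0E_t$. Multiplication by $n\ne0$ is \'etale along the zero section. Hence, for $\la\in K_t$, the polynomials $W_\la$ and $W_{n\la}$ have the same order at $t$. In particular, $K_t$ is torsion-free.

\begin{lemma}\label{lem:cyclic}
For every $t\in\C$, the group $K_t$ is cyclic.
\end{lemma}

The proof is in Appendix \ref{app}.

\begin{lemma}\label{lem:prim}
If $\la\notin S$, then $K_t=\Z\la$ for some $t\in\C$.
\end{lemma}
\begin{proof}
Suppose not. By Lemma \ref{lem:cyclic}, each zero of $W_\la$ is then a zero of the same order of some $W_\nu$ with $p\nu=\la$ and $p$ prime. There are at most two such $\nu$ for $p=2$, and at most one for each odd $p$.

Put $N=|\la|^2/2$. By \eqref{eq:height}, $\deg W_\la\ge N-1$ and $\deg W_\nu\le N/p^2$. Some $W_\nu$ is nonconstant, so $N\ge4$. On the other hand,
\[
 N-1\le N\Bigl(\frac14+\sum_p\frac1{p^2}\Bigr)<\frac34N,
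\]
so $N<4$. This is a contradiction.
\end{proof}

\subsection{Multiplicative identities}
\begin{lemma}\label{lem:mult}
Suppose that \eqref{eq:Q} holds on $X_0$. Then there are $\sigma,\sigma'\in P$ satisfying \eqref{eq:sum} with the following property. Put
\[
 d_{ij}=W_{\la_i-\la_j},\qquad w_{ij}=W_{\la_i+\la_j-\sigma},\qquad w'_{ij}=W_{\la_i+\la_j-\sigma'}.
\]
Then each of the following families spans a $\C$-vector space of dimension at most one:
\begin{itemize}
\item[(i)] the three products $d_{ij}d_{kl}w_{ij}w_{kl}$;
\item[(i$'$)] the three products $d_{ij}d_{kl}w'_{ij}w'_{kl}$;
\item[(ii)] the six products $d_{ij}d_{kl}w_{ij}w'_{ij}$.
\end{itemize}
\end{lemma}
\begin{proof}
The $\omega_i$ embed the generic fibre $E$, a curve over $\C(t)$, as a smooth quartic on the quadric $Q=0$. The point $\la_i$ goes to the $i$th coordinate point. As $E$ is an intersection of two quadrics, it misses the vertex if $Q$ has rank $3$.

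Each ruling of the quadric is defined over $\C$ and cuts out a pencil of degree two on $E$. Let $\sigma,\sigma'\in E(\C(t))=P$ be the sums of the divisors in the two pencils, with $\sigma=\sigma'$ for a cone. One line from each ruling gives a plane section, so \eqref{eq:sum} holds.

Put $u_i=\tau_{\la_i}\tau_{\sigma-\la_i}$. These are sections of a line bundle on $U$ of degree two on each fibre. The fibres are integral curves of arithmetic genus one. So the sections of this bundle form a free $\C[t]$-module of rank two, which gives a pencil without base points on every $E_t$.

No $u_i$ vanishes on a whole fibre. Near a given $t$, complete $u_i$ to a basis $u_i,u$ and write $u_j=au_i+bu$. The section $u$ does not vanish on $C_{\la_i}$ near $t$. Restriction to $C_{\la_i}$ shows that $b$ has the same order at $t$ as $d_{ij}w_{ij}$. The same argument applies to the $\omega_iu_i$. Thus, up to nonzero constants,
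\begin{equation}\label{eq:wedge}
 u_i\wedge u_j=d_{ij}w_{ij},\qquad
 \omega_ku_k\wedge\omega_lu_l=d_{kl}W_{\la_k+\la_l+\mu-\sigma}=d_{kl}w'_{ij}.
\end{equation}

The first ruling defines a map to $\PP^1$ that takes constant values $x_i$ at the coordinate points. We may take these values finite. The divisor of $u_i$ on $E$ is the fibre over $x_i$. So the three products $(u_i\wedge u_j)(u_k\wedge u_l)$ are a common multiple of the constants $(x_i-x_j)(x_k-x_l)$. This proves (i), and (i$'$) is symmetric.

Finally, form the determinant \eqref{eq:det} over $\C[t]$. By \eqref{eq:wedge}, its coefficients are the products in (ii), up to nonzero constants. By \eqref{eq:line}, it vanishes on the secant lines of the first pencil. These lines sweep out the quadric $Q=0$. So the determinant is a $\C(t)$-multiple of $Q$, which proves (ii).
\end{proof}

\begin{lemma}\label{lem:comb}
In the situation of Lemma \ref{lem:mult}, either \eqref{eq:crit} or {\rm(B)} holds.
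\end{lemma}
\begin{proof}
We use the following device three times. Let $V\subset P$ be a finite set that is not contained in $S$. Choose $\xi\in V\setminus S$ of greatest length, and choose $t$ with $K_t=\Z\xi$ by Lemma \ref{lem:prim}. Call $\pm\xi$ \emph{marked}, and call a pair $ij$ marked if $\la_i-\la_j$ is. By \eqref{eq:S}, no element of $V$ is longer than $\xi$. If $n>0$ is the order of $W_\xi$ at $t$, we conclude:
\begin{itemize}
\item[(a)] for $0\ne\nu\in V$, the order of $W_\nu$ at $t$ is $n$ if $\nu$ is marked, and $0$ otherwise;
\item[(b)] a nonzero element of $V$ is not a sum of two marked vectors.
\end{itemize}
By \eqref{eq:sum}, $\sigma$ and $\sigma'$ are not the sums of two complementary pairs. Up to relabelling and exchanging $\sigma$ with $\sigma'$, three cases remain.

\smallskip\noindent\emph{Case 1: $\sigma\ne\la_i+\la_j$ for all pairs.}
Let $V$ consist of the vectors $\la_i-\la_j$ and $\la_i+\la_j-\sigma$, all of which are nonzero. Suppose that $V\not\subset S$. By (i) and (a), each of the three products in (i) involves a marked vector. Formally the vectors are $z_i\mp z_j$, where $z_i=\la_i-\sigma/2$. Two of them from different products share exactly one index, so their sum or difference lies in $\pm V$. This contradicts (b). Hence $V\subset S$.

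If $\sigma'$ is not the sum of a pair either, the same argument with (i$'$) completes \eqref{eq:crit}. If, say, $\sigma'=\la_1+\la_2$, then $w'_{13}=d_{23}=1$. By (ii), all $w'_{ij}$ are then constant, and \eqref{eq:crit} holds again.

\smallskip\noindent\emph{Case 2: $\sigma=\sigma'=\la_1+\la_2$.}
Here $\mu=\la_1+\la_2-\la_3-\la_4$. Let $V$ consist of $\mu$ and the differences $\la_i-\la_j$. We must show that $V\subset S$. The nonzero products in (ii) are
\[
 d_{13}d_{24}d_{23}^2,\quad d_{14}d_{23}d_{24}^2,\quad d_{14}d_{23}d_{13}^2,\quad d_{13}d_{24}d_{14}^2,\quad d_{12}d_{34}W_\mu^2.
\]
If $V\not\subset S$, all five vanish at $t$. The first four show that at least two of the pairs $13,14,23,24$ are marked. Marked pairs are disjoint by (b). So $\mu$ is a sum of two marked vectors, which contradicts (b).

\smallskip\noindent\emph{Case 3: $\sigma=\la_1+\la_2$ and $\sigma'=\la_1+\la_3$.}
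Here $\mu=\la_1-\la_4$. Put $\rho=\la_2-\la_3$. Two products in (ii) are zero. After cancelling $d_{14}$, the other four are
\begin{equation}\label{eq:four}
 d_{23}d_{24}d_{34},\qquad d_{12}d_{13}d_{23},\qquad d_{13}d_{24}W_{\rho-\mu},\qquad d_{12}d_{34}W_{\rho+\mu}.
\end{equation}
Let $V$ consist of $\rho\pm\mu$ and the differences belonging to the five pairs other than $14$. Suppose that $V\not\subset S$. Then the nonzero products in \eqref{eq:four} have the same positive order at $t$. This order is $n$, since by (b) at most one of $23,24,34$ is marked.

The parallelogram law gives $|\rho|^2+|\mu|^2\le|\xi|^2$. Hence $23$ is not marked, and $\mu\ne\pm2\xi$. By the symmetry $2\leftrightarrow3$, we may assume that $24$ is marked. One of $12$ and $13$ is also marked. If $12$ is marked, then $\mu\in\{0,\pm2\xi\}$, which is impossible. If $13$ is marked, the third product has order at least $2n$, so it is zero and $\rho=\mu$. Then
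\[
 \rho+\mu=(\la_1-\la_3)+(\la_2-\la_4)=2\mu\ne0,
\]
which contradicts (b). Hence $V\subset S$.

If also $\mu\in S$, then \eqref{eq:crit} holds. Otherwise \eqref{eq:S} gives $|\mu|^2\ge2$, while $\rho\pm\mu\in S$ gives $|\rho|^2+|\mu|^2\le2$. So $|\mu|^2=2$ and $\rho$ is a nonzero torsion element. The surface type is therefore $A_7^{(1)\prime}$, and $\rho=\theta$.

By \eqref{eq:A7}, we have $\mu=2\kappa$ after a choice of sign. The elements $\la_2-\la_4$ and $\la_3-\la_4$ of $S$ are nonzero and differ by $\theta$, so they lie in $\{\pm\kappa,\pm\kappa+\theta\}$. The same is true of $\la_1-\la_2$ and $\la_1-\la_3$. As $\la_1-\la_4=2\kappa$, we obtain (B).
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Propositions \ref{prop:exist}, \ref{prop:types} and \ref{prop:B} give the equations and their types, and Lemma \ref{lem:shape} gives uniqueness. Conversely, a quad-equation on $X$ yields one on $X_0$ by Lemma \ref{lem:shape}. Lemmas \ref{lem:mult}, \ref{lem:comb} and \ref{lem:lift} then give (A) or (B).
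\end{proof}

\section{The $(A_2+A_1)^{(1)}$, $(A_1+A_1')^{(1)}$ and $E_8^{(1)}$ cases}\label{sec:cases}
We now prove Corollary \ref{cor:count}. Put $S_\mu=S\cap(S-\mu)$. By \eqref{eq:sum} and Lemma \ref{lem:lift}, condition (A) is equivalent to
\begin{equation}\label{eq:test}
 \la_i-\la_j\in S\quad\text{and}\quad \la_i+\la_j\in\sigma+S_\mu\qquad(i\ne j)
\end{equation}
for some $\sigma\in P$. Replacing $\la_i,\sigma,\sigma'$ by $-\la_i,\mu-\sigma,\mu-\sigma'$ preserves this condition and the type. So does any isometry of $P$ that preserves $S$ and $\mu$. In the three cases below, $S=\{\la:|\la|^2\le2\}$ by Lemma \ref{lem:curves}. The lattices $P$ are listed in \cite{OS}.

\subsection{The $(A_2+A_1)^{(1)}$ case}
Here $R=A_5$ and $P=A_2^*\oplus A_1^*$. Write its elements as $(x,n)\in\Z[\zeta]\times\Z$, where $\zeta=e^{\pi\sqrt{-1}/3}$, with square length $\frac23|x|^2+\frac12n^2$. The translations $T_1,T_2,T_3,T_4$ of \cite{JNS1} are $(1,0)$, $(\zeta^2,0)$, $(\zeta^4,0)$ and $\mu=(0,1)$. We have
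\begin{align*}
 S&=\{(x,0):|x|^2\le3\}\cup\{(x,\pm1):|x|\le1\}\cup\{(0,\pm2)\},\\
 S_\mu&=\{(x,0),(x,-1):|x|\le1\}\cup\{(0,1),(0,-2)\}.
\end{align*}
Call $n$ the level. If two of the four points are two levels apart, they have the same $x$, and the other two lie on the level between them. The six sums then include two distinct points on each of two levels at distance two. No translate of $S_\mu$ allows this. So the points occupy one level or two adjacent levels. We list the sets whose differences lie in $S$.

\emph{One level.} Some pair has distance $\sqrt3$, say $\zeta,\bar\zeta$. The other two points are then adjacent elements of $\{-1,0,1,2\}$. Up to translation this gives three rhombi and two three-pointed stars.

\emph{Three points on one level.} Place the fourth point at $x=0$. The three points form a subset of $\{x:|x|\le1\}$ without an antipodal pair. There are $20$ such subsets, and the fourth point lies above or below them. This gives $40$ sets.

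\emph{Two points on each level.} If the lower pair is $0,1$, the upper pair is any two of $0,1,\zeta,\bar\zeta$. If the lower pair is $\zeta,\bar\zeta$, the upper pair is $0,1$. Each lower pair has three directions, which gives $21$ sets.

All $66$ sets satisfy \eqref{eq:test}. The following table shows this up to the symmetries above. In its first column, $x$ stands for $(x,0)$ and $x'$ for $(x,1)$.
\[
\begin{array}{llllr}
\hline
\text{points}&\sigma&\sigma'&\text{type}&\text{number}\\
\hline
0,\,1,\,\zeta,\,\bar\zeta&(1,0)&(1,1)&H3_{(0,0)}&3\\
0,\,1,\,\zeta^2,\,\zeta^4&(0,0)&(0,1)&Q3_0&2\\
0,\,1,\,\zeta,\,0'&(1,1)&(\zeta,1)&D4_{(1,1,0)}&12\\
0,\,1,\,\zeta^2,\,0'&(0,1)&(\zeta,1)&H3_{(0,1)}&12\\
1,\,\zeta,\,\zeta^2,\,0'&(\zeta,1)&(\zeta,1)&H1_0&12\\
1,\,\zeta^2,\,\zeta^4,\,0'&(0,1)&(0,1)&Q1_0&4\\
0,\,1,\,0',\,1'&(1,2)&(1,1)&D4_{(1,0,0)}&3\\
0,\,1,\,0',\,\zeta'&(1,2)&(\zeta,1)&H3_{(0,1)}&12\\
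0,\,1,\,\zeta',\,\bar\zeta'&(1,2)&(1,1)&H3_{(0,1)}&6\\
\hline
\end{array}
\]

\begin{remark}\rm
The equations listed in \cite{JNS1} are those of the first and seventh rows and one from the fourth. In the notation of that paper, an equation from the fifth row is
\begin{multline*}
 (\omega_{0,0,0,1}-q^{1/2}c\,a_2\,\omega_{1,1,0,0})(a_1\omega_{1,0,0,0}-q^{1/2}c\,\omega_{0,1,0,0})\\
 =(a_1-a_1^{-1})\,\omega_{1,0,0,0}\,\omega_{0,1,0,0}.
\end{multline*}
It can be checked by eliminating $\omega_{0,0,0,0}$ between the formulas given there for $\omega_{1,1,0,0}$ and $\omega_{0,0,0,1}$.
\end{remark}

\subsection{The $(A_1+A_1')^{(1)}$ case}
Here $R=A_6$ and $P=\{(n,m)\in\Z^2:n\equiv m \bmod 2\}$, with square length $n^2/14+m^2/2$. The translations $T_1,T_2,T_3$ of \cite{JNS1} are $\mu=(2,0)$, $(-1,1)$ and $(-1,-1)$. As subsets of $P$,
\begin{align*}
 S&=\{(n,0):|n|\le4\}\cup\{(n,\pm1):|n|\le3\}\cup\{(0,\pm2)\},\\
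 S_\mu&=\{(n,0):-4\le n\le2\}\cup\{(n,\pm1):-3\le n\le1\}.
\end{align*}
Consider four points whose differences lie in $S$, and sort them into rows by $m$. They do not fit in one row. If two of them are two rows apart, we may take these to be $(1,\pm1)$. The others are then $(n,0)$ and $(n',0)$ with $n,n'\in\{-2,0,2,4\}$ and $|n-n'|\le4$, which gives five sets.

If two adjacent rows contain two points each, their spacings are $(2,2)$, $(2,4)$ or $(4,2)$. This gives $2+1+1$ sets. If one row contains three points, these are $(0,0),(2,0),(4,0)$ up to translation, and the fourth point is $(1,\pm1)$ or $(3,\pm1)$. All $13$ sets satisfy \eqref{eq:test}:
\[
\begin{array}{llllr}
\hline
\text{points}&\sigma&\sigma'&\text{type}&\text{number}\\
\hline
(1,1),(1,-1),(0,0),(2,0)&(2,0)&(4,0)&H3_{(0,0)}&1\\
(1,1),(1,-1),(2,0),(4,0)&(4,0)&(6,0)&H3_{(0,1)}&2\\
(1,1),(1,-1),(0,0),(4,0)&(4,0)&(4,0)&H1_0&2\\
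(0,0),(2,0),(1,1),(3,1)&(3,1)&(5,1)&D4_{(1,0,0)}&2\\
(0,0),(4,0),(1,1),(3,1)&(5,1)&(5,1)&H1_0&2\\
(0,0),(2,0),(4,0),(1,1)&(4,0)&(5,1)&D4_{(1,1,0)}&4\\
\hline
\end{array}
\]

\subsection{The $E_8^{(1)}$ case}
Here $R=0$, so (A) says that $\mu=\ep+\ep'$. Hence $|\mu|^2$ is $2$ or $4$. The set $Z$ is empty, and $\sigma=\sigma'$ only if $\mu=2\ep\notin S$. Every equation is therefore of type $Q3_0$.

A root perpendicular to a tetrahedron is a sum of two normals. So, for a root $\mu$, we count the tetrahedra in $\mu^\perp=E_7$. There are $126\cdot32\cdot15$ ordered triples of roots of $E_7$ with mutual products $1$. Dividing by $4!$ gives $2520$ tetrahedra up to translation.

If $|\mu|^2=4$, then $\mu/2$ lies in a unique frame \cite{Noumi}. We choose three of its seven other axes, and then one of the two tetrahedra with those axes. This gives $2\binom73=70$ and completes the proof of Corollary \ref{cor:count}.

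\section{Concluding remarks}\label{sec:remarks}
Apart from case (B), every quad-equation on an $\omega$-lattice is the determinant \eqref{eq:det}, and the test \eqref{eq:test} locates it. The same test applies to the lattices of \cite{JNS2}, and to the $z$-variables of \cite{HKM,JNS1}, which correspond to a doubled shift.

Our theorem concerns generic parameters and four ratios with a common shift. We have not classified the additional relations that may hold at special parameters, or those that mix different shifts.

\appendix
\section{Proof of Lemma \ref{lem:cyclic}}\label{app}
Since $K_t$ is torsion-free, we must show that its rank is at most one. We count moduli. For three additive types this count is not sufficient, and we add a residue computation in the style of Abel's theorem.

Let $\varphi_t:P\to\Pic^0E_t$ be the specialization map. The pair $(E_t,\varphi_t)$ determines $X_0$. Indeed, with $C_0\cap E_t$ as origin, it determines the restriction to $E_t$ of every divisor class. So it determines the embedding of $E_t$ as a plane cubic and the nine points to be blown up on it.

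Fix a subgroup $K\subset P$ of rank two; there are countably many. The pairs $(E,\varphi)$ with $\varphi(K)=0$ depend on $r-1$ parameters if $E$ is smooth, and on at most $r-2$ if $E$ is singular. The lemma therefore holds whenever the surfaces in $T_0$ have at least $r$ moduli.

For the multiplicative types, $\chi$ provides $r$ moduli. For the elliptic type, $(D,\chi)$ provides $r+1$, of which one is the choice of the fibre $D$. Now let $R$ be of type $D$ or $E$. Start from any elliptic curve $E$ and any injective $\varphi:P\to E$, and blow up as above. The result is a rational elliptic surface whose reducible fibres correspond to the roots that restrict trivially to $E$, that is, to $R$. Since $R$ determines the Kodaira type, this surface occurs in $T_0$. The pairs $(E,\varphi)$ depend on $r+1$ parameters, so again there are $r$ moduli.

It remains to treat $A_0^{(1)**}$, $A_1^{(1)*}$ and $A_2^{(1)*}$. Here $r\ge6$, and $\chi$ up to scale provides $r-1$ moduli. The surface is the blow-up of nine distinct smooth points $p_1,\dots,p_9$ of a cubic, also denoted by $D$. This cubic is cuspidal, a conic with a tangent line, or three concurrent lines. Each of these is unique up to projective equivalence. Let $e_1,\dots,e_9$ be the exceptional classes.

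Suppose that the lemma fails. Then, for one fixed $K$, a general member of $T_0$ has a fibre with $\varphi_t(K)=0$. By the dimension count, this fibre is smooth, and the pairs $(E_t,\varphi_t)$ fill a dense open subset of a component of $\{(E,\varphi):\varphi(K)=0\}$. So at a generic such pair we may keep the cubic $E$ fixed and deform $\varphi$ freely, subject to $\varphi(K)=0$. The nine points continue to lie on a cubic $g_s(D)$, where $g_s\in\mathrm{PGL}_3(\C)$ depends analytically on the deformation parameter $s$ and $g_0=1$.

Take a nonzero vector of $E_8$ perpendicular to $R$ and to the lifts of $K$. Multiplying it by $3$ and adding a multiple of $\delta$, we obtain a class
\[
 \alpha=\sum_{a=1}^9\alpha_ae_a\in D^\perp\setminus\Z\delta.
\]
Move each $p_a$ along $E$ with velocity $\alpha_a$ in a flat coordinate $z$. The restriction to $E$ of a class $\Gamma$ changes at the rate $-\alpha\cdot\Gamma$. This vanishes for $\delta$, for $R$ and for the lifts of $K$, so the deformation is allowed. Let $v$ be the vector field $dg_s/ds$ at $s=0$. Then $\dot p_a-v(p_a)$ is tangent to $D$.

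Let $\Omega$ be the two-form on $\PP^2$ with a simple pole along $E$ and residue $dz$. Put $\beta=\iota_v\Omega$. The curves $D$ and $E$ are transversal, so the restriction of $\beta$ to $D$ has the residue $\alpha_a$ at $p_a$, up to a common sign.

On each component of $D$ minus its singular point $o$, choose an affine coordinate $u$, in such a way that $du$ generates the dualizing sheaf of $D$. Then $u$ has a simple pole on each branch at $o$, and $\chi(\alpha)=\sum\alpha_au(p_a)$.

Since $o\notin E$, we can write $\beta=dF+\beta'$ near $o$ in the plane, where $F$ is holomorphic and the coefficients of $\beta'$ vanish at $o$. The form $u\beta'$ is regular on each branch. Summing over the branches, we also have
\[
 \sum\operatorname{Res}(u\,dF)=-\sum\operatorname{Res}(F\,du)=0,
\]
because $du$ is a section of the dualizing sheaf. The residue theorem for $u\beta$ now gives $\chi(\alpha)=0$. This contradicts $\ker\chi=\Z\delta$ and proves the lemma. \qed

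\begin{thebibliography}{99}
\bibitem{ABS1} V.~E. Adler, A.~I. Bobenko and Yu.~B. Suris, Classification of integrable equations on quad-graphs. The consistency approach, \emph{Comm. Math. Phys.} 233 (2003), 513--543.
\bibitem{ABS2} V.~E. Adler, A.~I. Bobenko and Yu.~B. Suris, Discrete nonlinear hyperbolic equations: classification of integrable cases, \emph{Funktsional. Anal. i Prilozhen.} 43 (2009), 3--21.
\bibitem{AHJN} J. Atkinson, P. Howes, N. Joshi and N. Nakazono, Geometry of an elliptic difference equation related to Q4, \emph{J. London Math. Soc.} 93 (2016), 763--784.
\bibitem{AY} J. Atkinson and Y. Yamada, Quadrirational Yang--Baxter maps and the $\tilde E_8$ Painlev\'e lattice, arXiv:1405.2745.
\bibitem{BS} M.~A. Bershtein and A.~I. Shchechkin, $q$-deformed Painlev\'e tau function and $q$-deformed conformal blocks, arXiv:1608.02566.
\bibitem{Boll} R. Boll, Classification of 3D consistent quad-equations, \emph{J. Nonlinear Math. Phys.} 18 (2011), 337--365.
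\bibitem{CS} J.~H. Conway and N.~J.~A. Sloane, \emph{Sphere Packings, Lattices and Groups}, third edition, Springer, 1999.
\bibitem{HKM} M. Hay, K. Kajiwara and T. Masuda, Bilinearization and special solutions to the discrete Schwarzian KdV equation, \emph{J. Math-for-Ind.} 3A (2011), 53--62.
\bibitem{IMSSS} P. Ingram, V. Mah\'e, J.~H. Silverman, K.~E. Stange and M. Streng, Algebraic divisibility sequences over function fields, arXiv:1105.5633.
\bibitem{JKMNS} N. Joshi, K. Kajiwara, T. Masuda, N. Nakazono and Y. Shi, Geometric description of a discrete power function associated with the sixth Painlev\'e equation, \emph{Proc. R. Soc. A} 473 (2017), 20170312.
\bibitem{JNS0} N. Joshi, N. Nakazono and Y. Shi, Geometric reductions of ABS equations on an $n$-cube to discrete Painlev\'e systems, \emph{J. Phys. A} 47 (2014), 505201.
\bibitem{JNS1} N. Joshi, N. Nakazono and Y. Shi, Lattice equations arising from discrete Painlev\'e systems (I): $(A_2+A_1)^{(1)}$ and $(A_1+A_1')^{(1)}$ cases, arXiv:1401.7044.
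\bibitem{JNS2} N. Joshi, N. Nakazono and Y. Shi, Lattice equations arising from discrete Painlev\'e systems. II. $A_4^{(1)}$ case, arXiv:1603.09414.
\bibitem{KMNOY} K. Kajiwara, T. Masuda, M. Noumi, Y. Ohta and Y. Yamada, ${}_{10}E_9$ solution to the elliptic Painlev\'e equation, \emph{J. Phys. A} 36 (2003), L263--L272.
\bibitem{KNY} K. Kajiwara, M. Noumi and Y. Yamada, Geometric aspects of Painlev\'e equations, arXiv:1509.08186.
\bibitem{KW} M. Kim and X. Wang, Bootstrapping bilinear relations of discrete Painlev\'e systems from 5d gauge theories, arXiv:2608.15756.
\bibitem{Nak} N. Nakazono, Reduction of lattice equations to the Painlev\'e equations: P$_{\rm IV}$ and P$_{\rm V}$, arXiv:1703.09215.
\bibitem{Noumi} M. Noumi, Remarks on $\tau$-functions for the difference Painlev\'e equations of type $E_8$, arXiv:1604.06869.
\bibitem{OS} K. Oguiso and T. Shioda, The Mordell--Weil lattice of a rational elliptic surface, \emph{Comment. Math. Univ. St. Pauli} 40 (1991), 83--99.
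\bibitem{ORG} Y. Ohta, A. Ramani and B. Grammaticos, An affine Weyl group approach to the eight-parameter discrete Painlev\'e equation, \emph{J. Phys. A} 34 (2001), 10523--10532.
\bibitem{OKQ} C.~M. Ormerod, P.~H. van der Kamp and G.~R.~W. Quispel, Discrete Painlev\'e equations and their Lax pairs as reductions of integrable lattice equations, arXiv:1209.4721.
\bibitem{Sakai} H. Sakai, Rational surfaces associated with affine root systems and geometry of the Painlev\'e equations, \emph{Comm. Math. Phys.} 220 (2001), 165--229.
\bibitem{Shioda} T. Shioda, On the Mordell--Weil lattices, \emph{Comment. Math. Univ. St. Pauli} 39 (1990), 211--240.
\bibitem{Tsuda} T. Tsuda, Tau functions of $q$-Painlev\'e III and IV equations, \emph{Lett. Math. Phys.} 75 (2006), 39--47.
\end{thebibliography}
\end{document}
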